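# Supercongruences for cellular integrals at all prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCarthy, Osburn and Straub proved congruences modulo $p^2$ between leading coefficients of cellular integrals and Fourier coefficients of modular forms. We strengthen them to Atkin–Swinnerton-Dyer congruences modulo $p^{2r}$, for all $r\ge1$ and $p\ge5$. The case of five marked points is a 1985 conjecture of Stienstra and Beukers. We also prove the McCarthy–Osburn–Straub conjecture that every cellular sequence satisfies $A(mp^r)\equiv A(mp^{r-1})\pmod{p^{3r}}$.

## 1. Known and new results

Let $N\ge5$. A permutation $\sigma$ of $\{1,\dots,N\}$ is *convergent* if no set of size between $2$ and $N-2$ is cyclically consecutive both in the standard order and in $\sigma$. Brown [Br2] attaches to $\sigma$ the integrals
$$I_\sigma(n)=\int_{S_N}f_\sigma^n\,\omega_\sigma,\qquad f_\sigma=\prod_{i\bmod N}\frac{z_i-z_{i+1}}{z_{\sigma(i)}-z_{\sigma(i+1)}}.$$
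Here $S_N$ is the standard cell of $\mathcal M_{0,N}(\mathbb R)$, and $\omega_\sigma$ is the top form on $\mathcal M_{0,N}$ induced by $\prod dz_i/\prod(z_{\sigma(i)}-z_{\sigma(i+1)})$.

The *leading coefficient* $A_\sigma(n)\in\mathbb Q$ is defined in [MOS] by requiring that $I_\sigma(n)-A_\sigma(n)I_\sigma(0)$ be a combination of multiple zeta values of weight less than $N-3$. This is understood motivically, to ensure uniqueness. Existence for general $\sigma$ is left conjectural there. We choose the sign of $f_\sigma$ so that $A_\sigma(n)\ge0$.

Put
$$a(n)=\sum_k\binom nk^2\binom{n+k}k,\qquad b(n)=\sum_k\binom nk^2\binom{n+k}k^2,$$
$$c(n)=\sum_{k_1+k_2=k_3+k_4}\ \prod_{i=1}^4\binom n{k_i}\binom{n+k_i}{k_i}.$$
By [MOS, §1, Corollary 2.7, Proposition 3.1], each sequence $A$ in the following table is a leading coefficient for the stated $N$.

| $N$ | $A(n)$ | newform of weight $N-2$ |
|---|---|---|
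| odd, $\ge5$ | $a(n)^{(N-3)/2}$ | $\theta_{N-2}$ |
| $6$ | $b(n)$ | $\eta(2z)^4\eta(4z)^4$ |
| $8$ | $c(n)$ | $\eta(2z)^{12}$ |

Here $\theta_{2l+1}$ is the CM newform of [MOS, Theorem 2.8], and $\theta_3=\eta(4z)^6$. Its Hecke polynomial at $p\equiv3\pmod4$ is $1-p^{2l}T^2$. At $p=x^2+y^2$ with $x$ odd and $y$ even, it is $(1-(x+iy)^{2l}T)(1-(x-iy)^{2l}T)$.

For a row of the table, write the Hecke polynomial as
$$P(T)=1-\gamma(p)T+\chi(p)p^{N-3}T^2.$$
Fix an odd $m\ge1$. For any sequence $A$, put
$$A_r=A\Big(\frac{mp^r-1}2\Big)\quad(r\ge0),\qquad A_r=0\quad(r<0).$$
Consider the congruence
$$A_r-\gamma(p)A_{r-1}+\chi(p)p^{N-3}A_{r-2}\equiv0.\tag{1}$$

**Previous results.**

* For $N=5$, Stienstra and Beukers [SB] proved (1) modulo $p^r$ and conjectured it modulo $p^{2r}$ for $p\ge5$. Ishikawa [Is] proved the case $r=1$; see also [Ah]. Sun [Su] determined $a(\frac{p-1}2)$ modulo $p^3$ for $p\equiv3\pmod 4$.
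* For $N=6$, Beukers [Be2] proved (1) modulo $p^r$. Ahlgren and Ono [AO] proved it modulo $p^2$ for $m=r=1$.
* The two main theorems of [MOS] give (1) modulo $p^2$ for $m=r=1$, when $N$ is odd or $N=8$.

I know of no earlier proof of the modulus $p^{2r}$ for $r\ge2$ in any of these families.

**Theorem 1.** *Let $p\ge5$ be prime, $m\ge1$ odd, and $r\ge1$.*

*(i) For every row of the table, (1) holds modulo $p^{2r}$.*

*(ii) For every even $N\ge8$, the sequence $A=a^{(N-6)/2}b$ is a leading coefficient on $\mathcal M_{0,N}$, and*
$$\sum_{i=0}^4Q_iA_{r-i}\equiv0\pmod{p^{2r}},$$
*where $\sum Q_iT^i$ is the Rankin–Selberg polynomial at $p$ of $\theta_{N-5}\times\eta(2z)^4\eta(4z)^4$.*

Thus every $N\ge5$ is covered, and $p$ need not be ordinary. The modulus cannot be raised in general, since for $N=p=5$ and $m=r=1$ the left side of (1) is $25$. For even $N\ge10$ our $L$-function has degree four; we do not claim a congruence with a single classical newform there.

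The second result settles [MOS, Conjecture 1.3].

**Theorem 2.** *For every $N\ge5$ and every convergent $\sigma$, the leading coefficients exist and are integers. For all primes $p\ge5$ and all $m,r\ge1$,*
$$A_\sigma(mp^r)\equiv A_\sigma(mp^{r-1})\pmod{p^{3r}}.$$

This was known for $N=5,6$ by Coster [Co], and hence for products of those sequences. Congruences of this type for other special families are in [St], [OSS] and [PM]. We deduce Theorem 2 from a more general statement.

**Theorem 3.** *Let $M$ be any $D\times D$ matrix with entries in $\{0,1\}$, and put*
$$J_M(n)=[x_1^n\cdots x_D^n]\ \prod_{i=1}^D\Big(\sum_jM_{ij}x_j\Big)^n.$$
*Then $J_M(mp^r)\equiv J_M(mp^{r-1})\pmod{p^{3r}}$ for all primes $p\ge5$ and all $m,r\ge1$.*

Sections 3–5 prove Theorem 1. They use a compact operator in the style of Dwork and of Beukers–Vlasenko [BV]. We construct it so that the reflection $k\mapsto\frac{p-1}2-k$, used modulo $p$ in [MOS], lifts to a symmetry of the operator. The known cases $m=r=1$ are an input. Sections 6 and 7 prove Theorems 3 and 2, independently of Sections 3–5.

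## 2. The $p$-adic gamma function

Throughout, $p\ge5$, $v$ is the $p$-adic valuation, $h=(p-1)/2$ and $\epsilon=(-1)^h$. The ring $\mathbb Z_p\langle X\rangle$ consists of power series whose coefficients tend to zero. We use these standard facts [Ro, Chapter VII].

**(G1)** $\Gamma_p(0)=1$. The ratio $\Gamma_p(z+1)/\Gamma_p(z)$ is $-z$ if $z$ is a unit, and $-1$ otherwise.

**(G2)** $\Gamma_p(z)\Gamma_p(1-z)=(-1)^{z_0}$, where $z_0\in\{1,\dots,p\}$ and $z_0\equiv z\pmod p$.

**(G3)** For $z\in p\mathbb Z_p$ we have $\Gamma_p(z)=\exp(\lambda_0z+\mathcal L(z))$, where
$$\mathcal L(z)=-\sum_{i\ge1}\frac{\lambda_iz^{2i+1}}{2i(2i+1)},\qquad \lambda_0,\ \lambda_1,\ p\lambda_i\in\mathbb Z_p.$$
In particular, $\mathcal L(pX)\in p^3X^3\mathbb Z_p\langle X^2\rangle$.

By (G1) and (G3), for every $z\in\mathbb Z_p$,
$$\Gamma_p(z+pX)^{\pm1}\in\mathbb Z_p+p\mathbb Z_pX+p^2\mathbb Z_p\langle X\rangle.\tag{2}$$

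## 3. An operator for $a$, $b$ and $c$

For $y\in\mathbb Z_p$, put $w(k,y)=(\frac12+y)_k/k!$ if $k\ge0$, and $w(k,y)=0$ if $k<0$. When $x=n+\frac12$,
$$w(k,-x)=(-1)^k\binom nk,\qquad w(k,x)=\binom{n+k}k.$$
Hence $A(n)=\sum_{\mathbf k\in L}\Phi(\mathbf k,n+\frac12)$ in the following three cases.

| $A$ | lattice $L$ | rank $d$ | $\Phi(\mathbf k,x)$ |
|---|---|---|---|
| $a$ | $\mathbb Z$ | $1$ | $w(k,-x)^2w(k,x)$ |
| $b$ | $\mathbb Z$ | $1$ | $w(k,-x)^2w(k,x)^2$ |
| $c$ | $\{k_1+k_2=k_3+k_4\}\subset\mathbb Z^4$ | $3$ | $\prod_iw(k_i,-x)w(k_i,x)$ |

For an integer $j$ with $-h\le j\le2h$, define
$$\rho_j(k,y)=\tau_j(k,y)\,\frac{\Gamma_p(\frac12+py+pk+j)\,\Gamma_p(1)}{\Gamma_p(\frac12+py)\,\Gamma_p(1+pk+j)},\qquad
\tau_j=\begin{cases}pk,&j<0,\\1,&0\le j\le h,\\p(k+y+\frac12),&j>h.\end{cases}$$

**Lemma 4.** *(i) $w(pk+j,py)=\rho_j(k,y)\,w(k,y)$ for $k\in\mathbb Z$.*

*(ii) $\rho_{h-j}(-\frac12-y-k,\,y)=\epsilon\,\rho_j(k,y)$ in $\mathbb Z_p\langle k,y\rangle$.*

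*Proof.* Put $K=pk+j$.

(i) If $K<0$, both sides vanish. Otherwise, the factors of $(\frac12+py)_K$ divisible by $p$ are $p(\frac12+y+t)$ for $0\le t<k$, together with $t=k$ if $j>h$. The factors of $K!$ divisible by $p$ are $pt$ for $1\le t\le k$, omitting $t=k$ if $j<0$. Their quotient is $\tau_jw(k,y)$. By (G1), the remaining factors give the gamma quotient.

(ii) The substitution sends $K$ to $-\frac12-py-K$. By (G2), it multiplies the gamma quotient by $\epsilon$ if $0\le j\le h$, and by $-\epsilon$ otherwise. In the latter case $\tau$ also changes sign. ∎

**Digits.** Let $\mathcal D$ be the set of $\mathbf j\in L$ with all coordinates in $[-h,2h]$. It meets every class of $L/pL$. To see this in case $c$, choose representatives in $[0,p-1]$, so that $j_1+j_2-j_3-j_4\in\{0,\pm p\}$. If the value is $p$, then $j_1$ or $j_2$ exceeds $h$, and we subtract $p$ from it. The value $-p$ is symmetric.

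Let $1/\mu(\mathbf j)$ be the number of elements of $\mathcal D$ congruent to $\mathbf j$. In rank one this is $1$ or $2$. In case $c$, each of $j_1,j_2,-j_3,-j_4$ has one or two possible values. The zero-sum condition fixes how many of the two-valued ones take their larger value. So the number is a binomial coefficient with top entry at most $4$. In all cases $\mu(\mathbf j)\in\mathbb Z_p$.

**The operator.** Let $R_{\mathbf j}(\mathbf k,x)$ be obtained from $\Phi$ by replacing each $w(k_i,\pm x)$ by $\rho_{j_i}(k_i,\pm x)$. On $\mathcal G=\mathbb Z_p\langle k_1,\dots,k_d,x\rangle$ define
$$(Cg)(\mathbf k,x)=\sum_{\mathbf j\in\mathcal D}\mu(\mathbf j)R_{\mathbf j}(\mathbf k,x)\,g(p\mathbf k+\mathbf j,px).$$
Let $C_0$ be the induced operator on $\mathcal G/x\mathcal G$.

For $x\in\frac12+\mathbb Z$, the sum $\langle g\rangle_x=\sum_{\mathbf k\in L}g(\mathbf k,x)\Phi(\mathbf k,x)$ is finite and lies in $\mathbb Z_p$. Lemma 4(i) gives $\langle g\rangle_{px}=\langle Cg\rangle_x$. Therefore
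$$\sum_{r\ge0}A_rT^r=\langle G(T)\rangle_{m/2},\qquad G(T):=\sum_{r\ge0}(C^r1)\,T^r.\tag{3}$$

From now on we use the centred coordinates $\kappa_i=k_i+\frac14$ in cases $b,c$, and $\kappa=k+\frac14-\frac x6$ in case $a$. The substitution in $C$ becomes $\kappa_i\mapsto p\kappa_i+(j_i-\frac h2)$. The range of $j_i-\frac h2$ is symmetric about $0$. Write $\iota$ for the substitution $\boldsymbol\kappa\mapsto-\boldsymbol\kappa$. The operator has three properties.

**(C1)** *The linear part of $Cg$ is divisible by $p$, and its part of degree at least $2$ is divisible by $p^2$.*

Series with this property form a ring. It contains $g(p\mathbf k+\mathbf j,px)$, and it contains $R_{\mathbf j}$ by (2).

**(C2)** *In cases $b$ and $c$, $C$ commutes with $x\mapsto-x$, and $C_0$ commutes with $\iota$. In case $c$, $C_0$ also commutes with the group $\mathfrak S_4$ permuting $(\kappa_1,\kappa_2,-\kappa_3,-\kappa_4)$.*

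Indeed, $R_{\mathbf j}$ is even in $x$. By Lemma 4(ii), $\rho_j(k,0)^2$ is unchanged when $\kappa$ and $j-\frac h2$ both change sign. The stated symmetries preserve $\mathcal D$ and $\mu$.

**(C3)** *In case $a$, $\iota C=\epsilon C\iota$ on $\mathcal G/x^2\mathcal G$.*

Here $R_j(k,x)\equiv\rho_j(k,-x/3)^3\pmod{x^2}$, and we apply Lemma 4(ii) with $y=-x/3$.

Put $Z=p^2T$ and $\mathcal R=\mathbb Z_p[[Z]]$. Theorem 1(i) says exactly that $P(T)\sum A_rT^r\in\mathcal R$. Let $\alpha(T)\in1+T\mathbb Z_p[[T]]$ be the constant term of $G(T)$ in the coordinates $(\boldsymbol\kappa,x)$.

**Proposition 5.** *We have $G=\alpha E$ with $E\in1+Z\mathcal G[[Z]]$. Moreover $1/\alpha=1-T\delta$ with $\delta\in\mathcal R$.*

*Proof.* Let $\Lambda$ be the linear part of $G$. Let $Bg$ be $p^{-2}$ times the part of $Cg$ of degree at least $2$. By (C1), $B$ maps $\mathcal G$ to itself. The equation $G=1+TCG$ gives $G=\alpha+\Lambda+ZBG$, so
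$$G=\sum_{i\ge0}Z^iB^i(\alpha+\Lambda).\tag{4}$$
In cases $b$ and $c$, (C2) gives $\Lambda=0$, and the first assertion follows.

In case $a$, write $\Lambda=\xi(T)x+\zeta(T)\kappa$. By (C3), the substitution $T\mapsto\epsilon T$ fixes $\alpha$ and $\xi$ and sends $\zeta$ to $-\zeta$. It therefore preserves the module $\mathcal V=\mathcal R\alpha+\mathcal R\xi+\mathcal R\zeta$.

We use the classical identity
$$\sum_k(-1)^k\binom nk\binom{n+k}k^2=(-1)^na(n).$$
To obtain it, expand one factor as $\binom{n+k}k=\sum_j\binom nj\binom kj$. Then apply
$$\sum_k(-1)^k\binom nk\binom{n+k}k\binom kj=(-1)^n\binom nj\binom{n+j}j,$$
which expresses the parity of the Legendre polynomial.

The identity says $\langle1\rangle_{-n-1/2}=(-1)^n\langle1\rangle_{n+1/2}$. Taking $n=(p^r-1)/2$ for all $r$ gives
$$\langle G(T)\rangle_{1/2}=\langle G(\epsilon T)\rangle_{-1/2}.$$
At $x=\frac12$ and $x=-\frac12$ only $k=0$ contributes, with $\kappa=\frac16$ and $\kappa=\frac13$ respectively. So (4) yields
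$$\alpha+\tfrac12\xi+\tfrac16\zeta\equiv\alpha-\tfrac12\xi-\tfrac13\zeta\pmod{Z\mathcal V}.$$
Thus $\xi+\zeta/2\in Z\mathcal V$. Applying $T\mapsto\epsilon T$ gives $\xi-\zeta/2\in Z\mathcal V$, so $\xi,\zeta\in Z\mathcal V$. Nakayama's lemma gives $\mathcal V=\mathcal R\alpha$, and the first assertion again follows from (4).

Finally, take constant terms in $G=1+T\alpha CE$. This gives $\alpha=1+T\alpha\delta$, where $\delta$ is the constant term of $CE$. ∎

## 4. Identifying $\alpha$

We prove that $P\alpha\in\mathcal R$ in the three cases. The substitutions $g\mapsto g(p\mathbf k+\mathbf j)$ are compact, hence so is $C_0$. We use Serre's theory of traces and Fredholm determinants [Se].

Write $P=(1-\pi_1T)(1-\pi_2T)$. Put $e=0,1,3$ in cases $a,b,c$ respectively.

**Proposition 6.** *For every $s\ge1$, with $q=p^s$,*
$$\operatorname{Tr}C_0^s\equiv\pi_1^s+\pi_2^s+eq\pmod{q^2}.$$

### 4.1. Character sums

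Let $\phi$ and $\psi$ be the quadratic and Teichmüller characters of $\mathbb F_q$, with $\phi(0)=0$. For $u\in\frac1{q-1}\mathbb Z/\mathbb Z$ put
$$W(u)=-\sum_{z\ne0}\psi(z)^{-(q-1)u}\phi(1-z).$$
For $\lambda\ne0$, orthogonality gives
$$H_n(\lambda):=\frac1{1-q}\sum_uW(u)^n\psi(\lambda)^{(q-1)u}=(-1)^{n-1}\sum_{z_1\cdots z_n=\lambda}\ \prod_i\phi(1-z_i).$$
In Greene's notation this is $(-q)^{n-1}{}_nF_{n-1}(\lambda)$. For $\lambda\neq1$, the number $\phi(-1)H_2(\lambda)$ is the Frobenius trace of the Legendre curve $y^2=z(z-1)(z-\lambda)$. Also $H_2(1)=\phi(-1)$ and $H_2(1/\lambda)=\phi(\lambda)H_2(\lambda)$.

In the three cases, we have
$$\pi_1^s+\pi_2^s=\begin{cases}H_3(1)&(a),\\ H_4(1)-q&(b),\\ 2q^3-4q^2-9q-2-\sum_{\lambda\ne0}H_2(\lambda)^4&(c).\end{cases}\tag{5}$$
For $q=p$ these are proved in [On], [AO] and [MOS, §4.2] respectively.

They extend to all $q$ as follows. We have $H_3(1)=-\sum_\lambda H_2(\lambda)\phi(1-1/\lambda)$ and $H_4(1)=-\sum_\lambda\phi(\lambda)H_2(\lambda)^2$. So, apart from the explicit term $\lambda=1$, each sum comes from a tensor product of Legendre and quadratic Kummer sheaves. These $2$-adic sheaves are lisse and tame on $\mathbb P^1\setminus\{0,1,\infty\}$ over $\mathbb Z[1/2]$. Hence each right side of (5) is the trace of $\mathrm{Frob}_p^s$ on a fixed virtual Galois representation unramified at odd primes. By Deligne, so is the left side. The two characters agree for $s=1$ and all $p\ge5$, so they are equal by Chebotarev's theorem.

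### 4.2. Cycles

A *cycle* is a family $(u_t,j_t)_{t\in\mathbb Z/s}$ with integers $-h\le j_t\le2h$ and $u_t=pu_{t+1}-j_t$. Then $u_0=\sum_{t=0}^{s-1}j_tp^t/(q-1)$. Call the cycle *degenerate* if all its digits are $-h$ or all are $2h$. Otherwise every $u_t$ lies in $(-\frac12,1)$.

The next lemma is a form of the Gross–Koblitz formula [GK]; compare Young [Yo]. Braces denote fractional parts.

**Lemma 7.** *For a nondegenerate cycle, $\prod_t\rho_{j_t}(-u_{t+1},0)=W(u_0)$. Its valuation is the number of $t$ with $\{u_t\}>\frac12$.*

*Proof.* The product is
$$\prod_t\tau_{j_t}(-u_{t+1},0)\,\frac{\Gamma_p(\frac12-u_t)\,\Gamma_p(1)}{\Gamma_p(\frac12)\,\Gamma_p(1-u_t)}.$$
Let $I_+$ be the set of $t$ with $u_t>\frac12$, and $I_-$ the set with $u_t<0$.

For $t\in I_+$, use (G1) to replace the argument $\frac12-u_t$ by $\frac32-u_t$. This introduces the factor $-1/(\frac12-u_t)$, or just $-1$ if $j_t=h$. Now $t+1\in I_+$ in exactly two situations:

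* $j_t>h$, in which case $\tau_{j_t}=p(\frac12-u_{t+1})$;
* $j_t=h$ and $t\in I_+$, in which case $\frac12-u_t=p(\frac12-u_{t+1})$.

So the new factors, together with the $\tau_{j_t}$ having $j_t>h$, telescope to $(-p)^{|I_+|}$.

For $t\in I_-$, replace the argument $1-u_t$ by $-u_t$. Here $t+1\in I_-$ exactly when $j_t<0$, or $j_t=0$ and $t\in I_-$. The same telescoping gives $(-p)^{|I_-|}$.

Put $J=(q-1)\{u_0\}$. The residues of the $-\{u_t\}$ modulo $p$ are the base-$p$ digits of $J$. By (G2), the product is therefore
$$(-1)^J(-p)^{|I_+|+|I_-|}\prod_t\frac{\Gamma_p(\{u_t\})\,\Gamma_p(\{\frac12-u_t\})}{\Gamma_p(\frac12)}.$$
This gives the valuation.

With $\varpi^{p-1}=-p$, the Gross–Koblitz formula for the Gauss sum $\mathfrak g$ reads
$$\mathfrak g(\psi^{-(q-1)u})=-\varpi^{(p-1)\sum_t\{p^tu\}}\prod_t\Gamma_p(\{p^tu\}).$$
Our product is thus $-(-1)^J\mathfrak g(\psi^{-J})\mathfrak g(\phi\psi^J)/\mathfrak g(\phi)$. Writing this as a Jacobi sum and substituting $z\mapsto z/(z-1)$ gives $W(u_0)$. ∎

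Every class $u$ arises from a nondegenerate cycle, by using ordinary base-$p$ digits. So the valuation formula applies to every $W(u)$.

*Proof of Proposition 6.* An operator $g\mapsto R(\mathbf k)g(q\mathbf k+\mathbf J)$ is triangular in the monomials centred at the fixed point $\mathbf J/(1-q)$. Its trace is $(1-q)^{-d}R(\mathbf J/(1-q))$. Hence
$$(1-q)^d\operatorname{Tr}C_0^s=\sum\ \prod_t\mu(\mathbf j_t)R_{\mathbf j_t}(-\mathbf u_{t+1},0),$$
summed over vector cycles with digits in $\mathcal D$.

Every coordinate occurs in at least two factors $\rho$. So a cycle with a degenerate coordinate contributes $0$ modulo $q^2$. Group the other cycles by the class $\mathbf u$ of $\mathbf u_0$ in $\frac1{q-1}L/L$. By Lemma 7 their product of $R$'s is
$$\mathcal W(\mathbf u)=W(u)^3,\quad W(u)^4,\quad\text{or}\quad\prod_iW(u_i)^2.$$

Suppose $v(\mathcal W(\mathbf u))<2s$. Then for some $t$, all coordinates of $\{\mathbf u_t\}=\{p^{s-t}\mathbf u\}$ lie in $[0,\frac12]$. This vector is the only possible value of $\mathbf u_t$ with coordinates in $(-\frac12,1)$. It lies in $L\otimes\mathbb Q$, except for $(\frac12,\frac12,0,0)$ and $(0,0,\frac12,\frac12)$ in case $c$. These two classes have $\mathcal W=1$ and contain no nondegenerate cycle.

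For any other such class, start from this $\mathbf u_t$ and repeat the following step $s$ times. If $\mathbf u'$ is the current point, choose $\mathbf j\in\mathcal D$ with $\mathbf j\equiv-\mathbf u'\pmod p$ and pass to $(\mathbf u'+\mathbf j)/p$. The coordinates stay in $(-\frac12,1)$. After $s$ steps we are back in the starting class, hence at the starting point. At each step the weights $\mu(\mathbf j)$ sum to $1$. So the cycles in this class have total weight $1$.

It follows that
$$(1-q)^d\operatorname{Tr}C_0^s\equiv\sum_{\mathbf u}\mathcal W(\mathbf u)-\begin{cases}0&(a),(b)\\2&(c)\end{cases}\pmod{q^2}.$$
By orthogonality, $\operatorname{Tr}C_0^s$ is congruent in the three cases to
$$H_3(1),\qquad H_4(1),\qquad-\sum_{\lambda\ne0}H_2(\lambda)^4-\frac2{(1-q)^3}.$$
Now apply (5), noting that $2(1-q)^{-3}\equiv2+6q\pmod{q^2}$. ∎

### 4.3. Removing the extra eigenvalues

**Proposition 8.** $P\alpha\in\mathcal R$.

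*Proof.* In the basis of monomials in $\boldsymbol\kappa$, let $C'$ be the matrix of $C_0$ with the row and column of $1$ deleted. Cramer's rule, applied to finite truncations, gives
$$\alpha=\frac{\det(1-TC')}{\det(1-TC_0)}.\tag{6}$$
Call an eigenvalue *small* if its valuation is less than $2$. Let $S$ and $S'$ be the multisets of small eigenvalues of $C_0$ and $C'$.

By Proposition 6, the series $\sum_s(\operatorname{Tr}C_0^s-\pi_1^s-\pi_2^s-ep^s)T^s$ converges on $|T|<p^2$, so it has no poles there. Therefore $S$ consists of the small $\pi_i$ and $e$ copies of $p$. By Proposition 5, $1/\alpha$ also converges on that disc, so $S'\subseteq S$.

By (C1), $d$ rows of $C'$ are divisible by $p$, and all the others by $p^2$. The coefficient of $T^n$ in $\det(1-TC')$ thus has valuation at least $\max(n,2n-d)$. The Newton polygon gives
$$v(\lambda)\ge1\quad(\lambda\in S'),\qquad\sum_{\lambda\in S'}(2-v(\lambda))\le d.\tag{7}$$

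By (3) and Proposition 5, the coefficient of $T$ in $\alpha$ is congruent to $A(h)$ modulo $p^2$. We know $A(h)\equiv\gamma(p)\pmod{p^2}$ from [Is], [AO] and [MOS, Theorem 1.2]. Comparing coefficients of $T$ in (6) gives
$$\sum_{\lambda\in S'}\lambda\equiv ep\pmod{p^2}.\tag{8}$$

We claim that $S'$ consists of exactly $e$ copies of $p$.

*Case $a$.* If $p\equiv1\pmod4$, then $S$ is a single unit, and $S'$ is empty by (7). Otherwise $S=\{p,-p\}$. Then (7) gives $|S'|\le1$, and (8) forces $S'$ to be empty.

*Case $b$.* By (7) and (8), $S'=\{\lambda\}$ with $\lambda\equiv p\pmod{p^2}$. If $\lambda\ne p$, then $\lambda$ is one of the $\pi_i$, and so $\gamma(p)=\lambda+p^3/\lambda\equiv p\pmod{p^2}$.

Now $\gamma(p)$ is even. Indeed $\eta(2z)^4\eta(4z)^4\equiv\eta(8z)^3\pmod2$, and the latter is supported on squares. Hence $|\gamma(p)|\ge p^2-p$. For $p\ge7$ this contradicts Deligne's bound $2p^{3/2}$. For $p=5$ it contradicts $\gamma(5)=-2$.

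*Case $c$.* Since $\pi_1\pi_2=p^5$, at most one root $\pi$ is small, and then $\pi\in\mathbb Q_p$. By Deligne's bound, $\pi\ne p$.

Suppose $\pi\in S'$. Then $\pi$ is a simple eigenvalue of $C'$ of valuation $1$. Choose an integral eigenvector $g$ not divisible by $p$. By (C2), it spans an $\mathfrak S_4$-stable line. By (C1), $g=C'g/\pi$ reduces modulo $p$ to a nonzero linear form. But the linear forms modulo $p$ are the irreducible three-dimensional standard representation of $\mathfrak S_4$, a contradiction.

So $S'$ consists of at most three copies of $p$. By (8) it has exactly three.

This proves the claim. All small factors now cancel in $P\alpha$, by (6). What remains is a quotient of convergent products of factors $1-\lambda T$ with $v(\lambda)\ge2$. Such products are units of $\mathcal R$. ∎

## 5. Proof of Theorem 1

Equation (3) and Propositions 5 and 8 give
$$P(T)\sum_rA_rT^r=P\alpha\,\langle E\rangle_{m/2}\in\mathcal R.$$
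This proves (i) for $a$, $b$ and $c$.

Let $l\ge1$ and $u_r=a_r^l$. The sequence $a^lb$ is a leading coefficient for $N=2l+6$. This follows by applying [MOS, Proposition 2.5] $l$ times to the permutation $(5,3,6,2,4,1)$, whose leading coefficient is $b$. Let $P_b(T)=1-\beta T+p^3T^2$ be the Hecke polynomial for $b$.

**Suppose $p\equiv1\pmod4$.** The Hecke polynomial of $\theta_3$ is $(1-\pi T)(1-\bar\pi T)$, with $v(\pi)=0$ and $v(\bar\pi)=2$. Its second factor is a unit of $\mathcal R$, so $a_r\equiv\pi a_{r-1}\pmod{p^{2r}}$. Thus
$$u_r\equiv\pi^lu_{r-1}\pmod{p^{2r}}.$$
Multiplying the generating series by $1-\bar\pi^lT\in\mathcal R$ proves (i) for $a^l$.

For (ii), the same congruence gives
$$u_rb_r-\beta\pi^lu_{r-1}b_{r-1}+p^3\pi^{2l}u_{r-2}b_{r-2}\equiv u_r(b_r-\beta b_{r-1}+p^3b_{r-2})\equiv0\pmod{p^{2r}}.$$
The Rankin–Selberg polynomial is $P_b(\pi^lT)P_b(\bar\pi^lT)$, and its second factor lies in $\mathcal R$. This proves (ii).

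**Suppose $p\equiv3\pmod4$.** Then $a_r\equiv p^2a_{r-2}\pmod{p^{2r}}$, so
$$u_r\equiv p^{2l}u_{r-2}\pmod{p^{2r}}.$$
This is (i) for $a^l$. It also shows that $p^2\mid u_r$ for $r\ge1$.

The Rankin–Selberg polynomial is now $P_b(p^lT)P_b(-p^lT)$. The sum in (ii) is therefore congruent modulo $p^{2r}$ to
$$u_r\big(b_r-(\beta^2-2p^3)b_{r-2}+p^6b_{r-4}\big).$$
The bracket is the coefficient of $T^r$ in $P_b(-T)P_b(T)\sum b_iT^i$, a series in $P_b(-T)\mathcal R$. So it is divisible by $p^{2r-2}$, and (ii) follows. ∎

## 6. Proof of Theorem 3

We separate the summation indices according to divisibility by $p$, as in [Be1], [Co] and [St]. The new point is that a termwise estimate fails only on a $2\times2$ block of indices. The following lemma handles that block.

**Lemma 9.** *Let $s\ge1$, and let $n_1,n_2,n_3$ be positive multiples of $p^s$. Then*
$$\sum_{\substack{k+k'=n_3\\p\nmid k}}\frac1{kk'}\binom{n_1-1}{k-1}\binom{n_2-1}{k'-1}\equiv0\pmod{p^s}.$$

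*Proof.* Put $g_s(z)=(1-z)^{n_1/p^s}$, and for $0\le i<s$ put
$$g_i(z)=p^{i-s}\big((1-z)^{n_1/p^i}-(1-z^p)^{n_1/p^{i+1}}\big).$$
These are integer polynomials vanishing at $1$, and $(1-z)^{n_1}=\sum_{i=0}^sp^{s-i}g_i(z^{p^i})$. Dividing by $1-z$ gives
$$(-1)^{k-1}\binom{n_1-1}{k-1}=\sum_{i=0}^sp^{s-i}U_i(k).$$
Here $U_i:\mathbb Z\to\mathbb Z$ has finite support and depends only on $\lfloor(k-1)/p^i\rfloor$. Define $U_j'$ likewise from $n_2$.

Since $kk'\equiv-k^2\pmod{p^s}$, the sum in the lemma is congruent, up to sign, to
$$\sum_{i,j}p^{2s-i-j}\sum_{p\nmid k}\frac{U_i(k)U'_j(n_3-k)}{k^2}.$$
Put $l=\min(i,j)$. We show that the inner sum is divisible by $p^l$, and may assume $l\ge1$. The numerator is constant between consecutive multiples of $p^l$. The sum of $k^{-2}$ over the units modulo $p^l$ vanishes, because it is unchanged by multiplication by $4$ and $p\ne3$.

Finally $2s-i-j+l\ge s$, which proves the lemma. ∎

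Let $n=mp^r$. A *table* is a nonnegative integer matrix $K=(k_{ij})$, supported on the ones of $M$, with all row and column sums equal to $n$. Then
$$J_M(n)=\sum_Kt(K),\qquad t(K)=\frac{n!^D}{\prod k_{ij}!}.$$
The number $t(K)$ is the product of the multinomial coefficients of the rows. It is also the product of those of the columns. A multinomial coefficient with top $n$ and an entry $k$ has valuation at least $r-v(k)$.

Let $s$ be the minimum of $r$ and all $v(k_{ij})$. If $s<r$, any row or column containing an entry of valuation $s$ contains at least two. Hence those entries meet at least three rows, or meet at least three columns, or form exactly one $2\times2$ submatrix. Call $K$ *special* in the last case. Then
$$v(t(K))\ge3(r-s)\qquad\text{if $K$ is not special.}\tag{9}$$

For special $K$, let $s'>s$ be the minimum of $r$ and the valuations outside the block. If $s'<r$, an entry of valuation $s'$ lies in a third row or a third column. Thus
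$$v(t(K))\ge2(r-s)+(r-s')\qquad\text{if $K$ is special.}\tag{10}$$

**Tables with $s\ge1$.** These correspond to the tables for $n/p$ under $K\mapsto K/p$. By (G1) and (G3),
$$\frac{t(K)}{t(K/p)}=\frac{\Gamma_p(n)^D}{\prod\Gamma_p(k_{ij})}=\exp\Theta,\qquad\Theta=D\mathcal L(n)-\sum\mathcal L(k_{ij}).$$
By (G3), $v(\Theta)\ge3s$.

If $K$ is special, the two block entries $k,k^*$ of a row satisfy $p^{s'}\mid k+k^*$. Since $\mathcal L(pX)\in p^3X^3\mathbb Z_p\langle X^2\rangle$, we get $v(\mathcal L(k)+\mathcal L(k^*))\ge2s+s'$. All other terms of $\Theta$ have valuation at least $3s'$. So $v(\Theta)\ge2s+s'$.

In both cases, (9) or (10) gives $t(K)\equiv t(K/p)\pmod{p^{3r}}$. These tables therefore contribute $J_M(n/p)$ modulo $p^{3r}$.

**Tables with $s=0$.** The nonspecial ones vanish modulo $p^{3r}$ by (9). Group the special ones by the position of the block and the entries outside it.

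Fix a group. After transposing if necessary, we may assume that either $s'=r$ or an entry of valuation $s'$ lies in a third row. The rows outside the block then contribute a fixed multiple of $p^{r-s'}$. The block runs through the nonnegative matrices
$$\begin{pmatrix}k&n_1-k\\k'&n_2-k'\end{pmatrix},\qquad k+k'=n_3,\quad p\nmid k,$$
where $n_1,n_2,n_3$ are fixed positive multiples of $p^{s'}$.

The multinomial coefficient of the first block row is
$$\frac nk\binom{n-1}{n_1-1,\ \dots}\binom{n_1-1}{k-1},$$
where the dots stand for its fixed entries. The second row is similar. So the group contributes an integer multiple of $n^2p^{r-s'}$ times the sum in Lemma 9. That sum is divisible by $p^{s'}$, so the contribution is divisible by $p^{3r}$. ∎

## 7. Proof of Theorem 2

It suffices to show that $A_\sigma=J_M$ for some $0/1$ matrix $M$. The coordinates below come from [MOS, §3.2], where this equality is verified for $c$ and suggested in general.

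Put $\ell=N-3$. We use two published results.

**(B1)** (Brown [Br1].) There is a smooth affine $\mathbb Q$-variety $\mathcal M^\delta_{0,N}\supset\mathcal M_{0,N}$ in which the closure $\overline S_N$ is a compact manifold with corners. Its facets are products $\overline S_{N_1}\times\overline S_{N_2}$, lying in boundary divisors $\mathcal M^\delta_{0,N_1}\times\mathcal M^\delta_{0,N_2}$ with $N_1+N_2=N+2$. A regular $\ell$-form on $\mathcal M_{0,N}$, defined over $\mathbb Q$, is absolutely integrable on $S_N$ if and only if it extends to $\mathcal M^\delta_{0,N}$. Its integral is then a rational combination of multiple zeta values of weight at most $\ell$.

**(B2)** (Dupont–Vallette [DV], Alm–Petersen [AP].) The restriction $H^*(\mathcal M^\delta_{0,N})\to H^*(\mathcal M_{0,N})$ is injective.

Normalize $(z_{\sigma(N-2)},z_{\sigma(N-1)},z_{\sigma(N)})=(1,0,\infty)$. Put $x_j=z_{\sigma(j)}-z_{\sigma(j+1)}$ for $1\le j\le N-2$, so that $x_{N-2}=1$. The coordinates $x_1,\dots,x_\ell$ embed $\mathcal M_{0,N}$ as an open subset of $\mathbb G_m^\ell$.

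Each of the $N-2$ finite differences $z_i-z_{i+1}$ is, up to sign, a sum of consecutive $x_j$. Hence, for a suitable sign of $f_\sigma$ and a $0/1$ matrix $M$ of size $N-2$,
$$f_\sigma=\frac{\prod_i\sum_jM_{ij}x_j}{\prod_jx_j},\qquad\omega_\sigma=\pm\frac{dx_1\cdots dx_\ell}{x_1\cdots x_\ell}.$$

By homogeneity, the constant term of $f_\sigma^n$ is $J_M(n)$. Every nonconstant Laurent monomial times $\omega_\sigma$ is exact. So
$$\Omega_n=(f_\sigma^n-J_M(n))\,\omega_\sigma$$
is exact on $\mathbb G_m^\ell$, and hence on $\mathcal M_{0,N}$.

Since $\sigma$ is convergent, $\Omega_n$ extends to $\mathcal M^\delta_{0,N}$ by (B1). By (B2), its cohomology class there is zero. As this variety is affine, $\Omega_n=d\Xi_n$ for a regular form $\Xi_n$ defined over $\mathbb Q$. Stokes' theorem gives
$$I_\sigma(n)-J_M(n)I_\sigma(0)=\int_{\partial\overline S_N}\Xi_n.$$
On each facet, $\Xi_n$ is a finite sum of products of regular top forms on the two factors. By (B1), the right side has weight at most $(N_1-3)+(N_2-3)=\ell-1$.

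This also identifies the coefficient motivically. In $H^\ell(\mathcal M^\delta_{0,N},\partial\mathcal M^\delta_{0,N})$, the class of $\Omega_n$ comes from the boundary, so it has Hodge weight at most $2\ell-2$. The nonzero logarithmic form $\omega_\sigma$ has nonzero image in $H^\ell(\mathcal M_{0,N})$, which is pure of weight $2\ell$. So $J_M(n)$ is the only coefficient that removes the top weight.

Thus $A_\sigma(n)=J_M(n)$, and Theorem 3 applies. The opposite sign of $f_\sigma$ multiplies $A_\sigma(n)$ by $(-1)^n$, which does not affect the congruence. ∎
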